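\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Signs of the heat invariants for nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\em #1:}}{\hfill$\Box$\medskip}
\newcommand{\Remark}{\medskip\noindent{\em Remark.} }
\begin{document}
\maketitle

\begin{abstract}
The first five heat invariants of a Schr\"odinger operator with a nonnegative potential alternate in sign. We show that this fails at every sufficiently high order $j$, in each dimension $n\ge 2j+2$. The proof rests on trace formulas for radial potentials, applied near a potential having a complex pole with trivial monodromy.
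\end{abstract}

\section{Introduction and main results}

This paper is concerned with the signs of the heat invariants of $H=-\Delta+V$ in $\R^n$, where $V$ is a real Schwartz function. These are the numbers $a_j(V)$ in the expansion
$$
\Tr\left(e^{-\tau H}-e^{\tau\Delta}\right)\sim(4\pi\tau)^{-n/2}\sum_{j=1}^\infty a_j(V)\tau^j,\quad \tau\to0^+.
$$
The first four are
\begin{gather*}
a_1=-\int V,\qquad a_2=\frac12\int V^2,\qquad a_3=-\frac16\int\Big(V^3+\frac12|\nabla V|^2\Big),\\
a_4=\frac1{24}\int\Big(V^4+2V|\nabla V|^2+\frac15(\Delta V)^2\Big).
\end{gather*}
Ba\~nuelos and S\'a Barreto~\cite{BSB} expressed $a_j(V)$ through the Fourier transform of $V$, and showed that
\begin{equation}\label{sign}
(-1)^ja_j(V)\ge0\quad\text{whenever }V\ge0
\end{equation}
for $j\le5$, in every dimension; see also~\cite{AB}. When $n=1$, (\ref{sign}) holds for all $j$, by the trace formulas of Zakharov and Faddeev~\cite{ZF}. Inequalities of this kind turn spectral data into a priori bounds for the potential. Donnelly~\cite{Do} carried the method of~\cite{BSB} over to closed manifolds and proved that isospectral sets of nonnegative potentials are compact for $n\le9$. Compactness for $n\le3$, with no sign condition, is due to Br\"uning~\cite{Br}.

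These works leave the question of whether (\ref{sign}) holds for all $j$ and $n$. To our knowledge it has remained open. Our main result answers it in the negative.

\begin{theo}\label{main}
There is an integer $j_0$ such that for every $j\ge j_0$ and every $n\ge2j+2$ one can find $V\in C_0^\infty(\R^n)$, $V\ge0$, with
$$
(-1)^ja_j(V)<0.
$$
If $n=2j+2$, the potential can be chosen radial.
\end{theo}

The proof uses a pair of trace formulas. Call a real function $U\in C^\infty(\R)$ {\em admissible} if $U\ge0$ and each derivative of $U$, including $U$ itself, is $O(e^{-N|t|})$ for every $N$. Then
\begin{equation}\label{VU}
V(x)=|x|^{-2}U(\log|x|)
\end{equation}
is a nonnegative Schwartz function on $\R^n$. For $\kappa>0$, let $f(t,\kappa)$ solve $-f''+Uf=\kappa^2f$, with
$$
f=e^{i\kappa t}+o(1),\quad t\to+\infty;\qquad f=A(\kappa)e^{i\kappa t}+B(\kappa)e^{-i\kappa t}+o(1),\quad t\to-\infty.
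$$
We have $|A|^2=1+|B|^2$. Set
\begin{equation}\label{D}
\eta=e^{2t}\Big(U+\frac14U'\Big),\qquad D(\kappa)=\frac1{2\kappa}\Im\left(\frac{\overline{B(\kappa)}}{A(\kappa)}\int_{\R}\eta f^2\,dt\right).
\end{equation}

\begin{theo}\label{trace}
Let $n=2m\ge6$, let $U$ be admissible, and let $V$ be given by (\ref{VU}). Then, with $C_n=2(4\pi)^m/(\pi(n-2)!)$,
\begin{align}
(-1)^ma_m(V)&=C_n\int_0^\infty\prod_{k=0}^{m-2}(\kappa^2+k^2)\,\log|A(\kappa)|\,d\kappa,\label{tr1}\\
(-1)^{m-1}a_{m-1}(V)&=C_n\int_0^\infty\kappa^2\prod_{k=2}^{m-2}(\kappa^2+k^2)\,D(\kappa)\,d\kappa.\label{tr2}
\end{align}
\end{theo}

Since $|A|\ge1$, formula (\ref{tr1}) and a density argument show that (\ref{sign}) does hold for radial potentials when $n=2j$. It also explains why Theorem~\ref{main} should be true. The right side of (\ref{tr1}) is exceptionally small when $U$ reflects very little at high energies. On the other hand, $-a_{m-1}$ is formally the derivative of $a_m$ with respect to a constant added to $V$. Near an approximate zero of a nonnegative function, its derivative can be expected to take both signs.

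Once (\ref{sign}) fails, the corresponding invariants become completely flexible.

\begin{theo}\label{flex}
Let $n\ge2j_0+2$ and $J=[n/2]-1$.

{\rm(i)} For any real numbers $c_{j_0},\dots,c_J$ there is a nonzero $V\in C_0^\infty(\R^n)$, $V\ge0$, with $a_j(V)=c_j$ for $j_0\le j\le J$.

{\rm(ii)} Let $X$ be a closed Riemannian manifold of dimension $n$, and let $j_0\le j\le J$. There is a sequence of smooth nonnegative potentials on $X$ whose heat invariants of orders $1,\dots,j$ converge to those of the zero potential, while their norms in $H^{j-2}(X)$ tend to infinity.
\end{theo}

\Remark We have not computed $j_0$. Our examples have $j\le n/2-1$, and we do not decide (\ref{sign}) for general potentials when $j\ge n/2$. Part (ii) involves only finitely many invariants, so it is not a counterexample to the compactness of isospectral sets.

\medskip
The paper is organized as follows. In Section 2 we express one local heat invariant of a radial potential through one-dimensional invariants, and in Section 3 we deduce Theorem~\ref{trace}. Section 4 contains the construction proving Theorem~\ref{main}, and Section 5 the proof of Theorem~\ref{flex}. The high energy estimate on which the construction depends is established in Section 6.

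\section{Local heat invariants of radial potentials}

The local heat invariants are defined by
$$
e^{-\tau H}(x,x)\sim(4\pi\tau)^{-n/2}\sum_{j\ge0}a_j(x;V)\tau^j,
$$
and $a_j(V)=\int a_j(x;V)\,dx$ for $j\ge1$. According to~\cite[Theorem 3.1]{HP},
$$
a_j(x;V)=(-1)^j\sum_{k=0}^{j-1}\binom{j-1+\frac n2}{k+\frac n2}\frac{H_y^{k+j}\left(|x-y|^{2k}\right)\big|_{y=x}}{4^kk!\,(k+j)!},\quad j\ge1.
$$
Thus $a_j(x;V)$ is a polynomial without constant term in the derivatives of $V$ at $x$. It is homogeneous of weight $2j$ if $\partial^\alpha V$ is given the weight $|\alpha|+2$. Its only term of degree $j$ in $V$ is $(-V)^j/j!$, as one sees by taking $V$ constant. It follows that $a_j(V)$ is continuous on the Schwartz space, invariant under translations, and additive over potentials with disjoint supports, and that
\begin{equation}\label{scale}
a_j\left(\lambda^2V(\lambda\,\cdot)\right)=\lambda^{2j-n}a_j(V),\quad\lambda>0.
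\end{equation}
We shall also use the standard variation formula (see~\cite{Gi})
\begin{equation}\label{var}
\frac d{ds}a_j(sV)=-\int V(x)\,a_{j-1}(x;sV)\,dx.
\end{equation}

Let $U$ be admissible, let $L=-\partial_t^2+U$, and denote the local heat invariants of $L$ by $u_k(t)$. Taking the Laplace transform of the heat kernel, we get
\begin{equation}\label{gexp}
(L+\nu^2)^{-1}(t,t)\sim\sum_{k\ge0}g_k(t)\nu^{-2k-1},\quad\nu\to+\infty,\qquad g_k=\frac{\Gamma(k+\frac12)}{2\sqrt\pi}u_k.
\end{equation}
For an even polynomial $p(\nu)=\sum_{k\ge1}p_k\nu^{2k}$ vanishing at the origin we write
$$
\langle p\rangle(t)=\sum_{k\ge1}p_kg_k(t).
$$
This function and its derivatives decay faster than any exponential. For $n=2m\ge6$ put
$$
\mu(\nu)=\frac2{(n-2)!}\prod_{k=0}^{m-2}(\nu^2-k^2).
$$

\begin{lemma}\label{cyl}
If $V$ is given by (\ref{VU}) and $|x|=e^t$, then
$$
|x|^{n-2}a_{m-1}(x;V)=\frac{(4\pi)^m}{2|S^{n-1}|}\,\langle\mu\rangle(t).
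$$
\end{lemma}

\begin{proof}
We use the conformal covariance of the invariant of order $n/2-1$, which comes from the following fact (see~\cite{PR} and~\cite[Section 6]{Po}). Let $P$ be an operator of Laplace type on a Riemannian manifold of dimension $2m$. In the expansion near the diagonal of the kernel of a parametrix of $P$, taken with respect to the Riemannian volume, the coefficient of $-\log d(x,y)$ at $y=x$ is $2(4\pi)^{-m}a_{m-1}(x;P)$. Here $a_{m-1}(x;P)$ is the local heat invariant of $P$.

In the coordinates $x=r\omega$, $r=e^t$, we have $H=r^{-m-1}Pr^{m-1}$, where
$$
P=L+S,\qquad S=-\Delta_{S^{n-1}}+(m-1)^2,
$$
acts on the cylinder $\R\times S^{n-1}$. Since $dx=r^n\,dt\,d\omega$, a parametrix kernel for $H$ is obtained from one for $P$ on multiplying by $(|x||y|)^{1-m}$. Hence
$$
|x|^{n-2}a_{m-1}(x;V)=a_{m-1}((t,\omega);P).
$$

The eigenvalues of $S$ are $\nu^2$, $\nu=m-1,m,\dots$, with multiplicities $\mu(\nu)$. The polynomial $\mu=\sum\mu_k\nu^{2k}$ is even and vanishes at the integers $|\nu|\le m-2$. By Poisson summation we therefore have, modulo $O(\tau^\infty)$,
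$$
e^{-\tau S}(\omega,\omega)=\frac1{|S^{n-1}|}\int_0^\infty\mu(\nu)e^{-\tau\nu^2}d\nu=\frac1{2|S^{n-1}|}\sum_k\mu_k\Gamma\Big(k+\frac12\Big)\tau^{-k-1/2}.
$$
Multiply this by $e^{-\tau L}(t,t)\sim(4\pi\tau)^{-1/2}\sum u_k\tau^k$. The coefficient of $\tau^{-1}$ in the product is $\langle\mu\rangle(t)/(2|S^{n-1}|)$. By definition it also equals $(4\pi)^{-m}a_{m-1}((t,\omega);P)$.
\end{proof}

Integrating this identity over $\R^n$ produces the growing weight $e^{2t}$. The next lemma replaces it by the decaying weight $\eta$ of (\ref{D}).

\begin{lemma}\label{lenard}
For every even polynomial $p$ with $p(0)=0$,
$$
\int e^{2t}\langle(\nu^2-1)p\rangle\,dt=-\int\eta\,\langle p\rangle\,dt.
$$
\end{lemma}

\begin{proof}
A product $y$ of two solutions of $-f''+Uf=Ef$ satisfies
\begin{equation}\label{third}
y'''=4(U-E)y'+2U'y.
\end{equation}
Applied to (\ref{gexp}), this gives the Lenard recursion~\cite{GD}
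$$
g_k'''=4Ug_k'+2U'g_k+4g_{k+1}'.
$$
For $k\ge1$ we multiply by $e^{2t}$ and integrate by parts, obtaining
$$
-8\int e^{2t}g_k\,dt=-\int e^{2t}(8U+2U')g_k\,dt-8\int e^{2t}g_{k+1}\,dt.
$$
This is the assertion for $p=\nu^{2k}$.
\end{proof}

\section{Trace formulas}

We first recall some scattering theory on the line; see~\cite{DT,ZF}. The function $\psi=e^{-i\kappa t}f$ is the bounded solution of
\begin{equation}\label{volt}
\psi(t)=1+\int_0^\infty\frac{e^{2i\kappa s}-1}{2i\kappa}\,U(t+s)\psi(t+s)\,ds,
\end{equation}
and
\begin{equation}\label{AB}
A=1-\frac1{2i\kappa}\int U\psi\,dt,\qquad B=\frac1{2i\kappa}\int e^{i\kappa t}Uf\,dt.
\end{equation}
Let $f_-$ be the solution asymptotic to $e^{-i\kappa t}$ as $t\to-\infty$. For real $\kappa\ne0$,
\begin{equation}\label{conn}
f=A\overline{f_-}+Bf_-,\qquad f_-=A\overline f-\overline Bf.
\end{equation}
The functions $f$, $f_-$, $A$ extend holomorphically to $\Im\kappa>0$. Since $U\ge0$, there are no eigenvalues, and $|A|\ge1$ in this half-plane. The diagonal of the resolvent kernel is
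$$
G(t,\kappa)=(L-\kappa^2)^{-1}(t,t)=\frac{if f_-}{2\kappa A}.
$$
It is continuous up to $\R\setminus\{0\}$, where $G(t,-\kappa)=\overline{G(t,\kappa)}$, and
\begin{equation}\label{low}
|G(t,\kappa)|\le C(1+|t|)^2/|\kappa|,\quad\Im\kappa\ge0.
\end{equation}
As $|\kappa|\to\infty$ it has the expansion (\ref{gexp}) with $\nu=-i\kappa$, uniformly in $t$ and in $0\le\arg\kappa\le\pi$. These estimates are uniform over bounded families of admissible functions.

For real $\kappa$ all terms of the expansion are purely imaginary, so $\Re G=O(\kappa^{-\infty})$ uniformly in $t$. Moreover, (\ref{conn}) gives $\Re G=(2\kappa)^{-1}\Im(\overline Bf^2/A)$, so that
\begin{equation}\label{DG}
D(\kappa)=\int\eta(t)\Re G(t,\kappa)\,dt.
\end{equation}
The following lemma is proved by the contour argument of~\cite{ZF}.

\begin{lemma}\label{sum}
For every even polynomial $p$ with $p(0)=0$,
$$
\langle p\rangle(t)=\frac2\pi\int_0^\infty p(i\kappa)\Re G(t,\kappa)\,d\kappa.
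$$
\end{lemma}

\begin{proof}
The function $p(\nu)G(t,i\nu)$ is holomorphic for $\Re\nu>0$. By (\ref{low}) it is continuous in the closed half-plane, including the origin. Its integral along the segment from $-iR$ to $iR$ equals
$$
2i\int_0^Rp(i\kappa)\Re G(t,\kappa)\,d\kappa.
$$
On the right semicircle with the same endpoints, the function is an odd polynomial in $\nu$ plus $\langle p\rangle(t)\nu^{-1}+O(R^{-3})$. The odd polynomial has an even primitive and contributes nothing. Hence the integral over the semicircle tends to $i\pi\langle p\rangle(t)$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
Write $\mu=(\nu^2-1)p$. Since $m\ge3$, this defines an even polynomial $p$ with $p(0)=0$, and
$$
p(i\kappa)=\frac{2(-1)^{m}}{(n-2)!}\,\kappa^2\prod_{k=2}^{m-2}(\kappa^2+k^2).
$$
Lemmas~\ref{cyl}, \ref{lenard} and~\ref{sum}, together with (\ref{DG}), give
$$
a_{m-1}(V)=\frac{(4\pi)^m}2\int e^{2t}\langle\mu\rangle\,dt=-\frac{(4\pi)^m}2\int\eta\langle p\rangle\,dt=-\frac{(4\pi)^m}\pi\int_0^\infty p(i\kappa)D(\kappa)\,d\kappa.
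$$
This is (\ref{tr2}).

To prove (\ref{tr1}), let $A_s$ and $G_s$ correspond to $sU$, $0\le s\le1$, and recall that $\partial_s\log A_s=\int UG_s\,dt$. By (\ref{var}) and Lemmas~\ref{cyl} and~\ref{sum},
$$
\frac d{ds}a_m(sV)=-\frac{(4\pi)^m}\pi\int_0^\infty\mu(i\kappa)\,\partial_s\log|A_s(\kappa)|\,d\kappa.
$$
Integration in $s$ yields (\ref{tr1}). All the integrals converge absolutely, by (\ref{low}) and the rapid decay of $\Re G$.
\end{proof}

\section{Potentials with the wrong sign}

For an analytic potential, reflection at high energies is governed by the complex singularities nearest to the real axis~\cite{PK}. We shall place a pole very close to the axis and arrange that it causes no reflection. The condition which achieves this is the trivial monodromy condition of Duistermaat and Gr\"unbaum~\cite{DG}. It concerns only finitely many Laurent coefficients, and so it is compatible with positivity on the real line.

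Fix $\beta=1/20$. Let $q$ be the polynomial of degree at most $7$ which agrees with $2e^{t^2}(t\pm i\beta)^2$ up to $O((t\mp i\beta)^4)$ at the two points $t=\pm i\beta$. By uniqueness in Hermite interpolation, $q$ has real coefficients. Put
$$
U_0(t)=e^{-t^2}\left(\frac{q(t)}{(t^2+\beta^2)^2}+M(t^2+\beta^2)^2\right),\qquad\zeta(t)=te^{-t^2}.
$$
On the real line $|q|\le C(t^2+\beta^2)^4$, so we may fix $M$ so large that $U_0\ge|\zeta|$ there. The function $U_0$ is meromorphic with poles only at $\pm i\beta$, and
\begin{equation}\label{laurent}
U_0(t)=\frac2{z^2}+O(z^2),\quad z=t-i\beta\to0.
\end{equation}
The functions
$$
U_\eps=U_0-\eps\zeta,\quad0\le\eps\le1,
$$
are admissible. The objects attached to $U_\eps$ will carry the subscript $\eps$.

\begin{lemma}\label{key}
There are constants $c,C>0$ such that for all $0\le\eps\le1$ and $\kappa\ge1$,
$$
D_\eps(\kappa)\le-c\,\eps\,\kappa^{-4}e^{-4\beta\kappa}+Ce^{-2\kappa}+C\eps^2e^{-2\beta\kappa}.
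$$
\end{lemma}

We postpone the proof of Lemma~\ref{key} to Section 6.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $n=2j+2$, and let $V_\eps$ correspond to $U_\eps$ by (\ref{VU}). By (\ref{tr2}),
$$
(-1)^ja_j(V_\eps)=C_n\int_0^\infty w_j(\kappa)D_\eps(\kappa)\,d\kappa,\qquad w_j(\kappa)=\kappa^2\prod_{k=2}^{j-1}(\kappa^2+k^2).
$$
Below, $j$ is large, $N=2j-2$, and the constants are independent of $j$ and $\eps$. We have
$$
\kappa^N\le w_j(\kappa)\le\kappa^2(\kappa+j)^{N-2}\le(\kappa+j)^N,
$$
and for $\theta>0$,
$$
\int_0^\infty(\kappa+j)^Ne^{-\theta\kappa}\,d\kappa\le e^{\theta j}N!\,\theta^{-N-1}.
$$
For $\theta=2$ the right side is at most $2\cdot2^jN!$, since $e^2/4<2$. For $\theta=2\beta=1/10$ it is at most $111^jN!$, since $100e^{1/10}<111$. On the other hand, $4\beta=1/5$, and
$$
\int_1^\infty w_j(\kappa)\kappa^{-4}e^{-\kappa/5}\,d\kappa\ge(N-4)!\,5^{N-3}-1\ge c\,j^{-4}25^jN!.
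$$
For $0<\kappa\le1$, (\ref{low}) and (\ref{DG}) give $|D_\eps|\le C/\kappa$, and hence $w_j|D_\eps|\le C(\kappa+j)^Ne^{-2\kappa}$. Combining these bounds with Lemma~\ref{key}, we find
$$
\frac1{N!}\int_0^\infty w_jD_\eps\,d\kappa\le-c\,\eps\,j^{-4}25^j+C2^j+C\eps^2111^j.
$$
Take $\eps=8^{-j}$. The right side becomes
$$
-c\,j^{-4}(25/8)^j+C2^j+C(111/64)^j,
$$
which is negative for all $j\ge j_0$, if $j_0$ is large enough. Thus $(-1)^ja_j(V_\eps)<0$. Since $a_j$ is continuous on the Schwartz space, the inequality survives multiplication of $V_\eps$ by a nonnegative radial cutoff function equal to $1$ on a sufficiently large ball. This gives the required radial potential $V\in C_0^\infty(\R^{2j+2})$.

Now let $n=2j+2+d$ with $d\ge1$. Choose $\chi\in C_0^\infty(\R^d)$ with $0\le\chi\le1$, and consider the potential $V(x)\chi(y/R)$ as $R\to\infty$. The terms of its local invariant which contain derivatives in $y$ are $O(R^{-1})$. The remaining terms add up to $a_j(x;\chi(y/R)V)$, because the heat kernel factorizes for a potential independent of $y$. Its $j$-th heat invariant is therefore
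$$
R^d\int_{\R^d}a_j(\chi(y)V)\,dy+O(R^{d-1}).
$$
If $\chi=1$ on the unit ball and $\chi$ is supported in a slightly larger ball, the integral has the sign of $a_j(V)$. It remains to take $R$ large.
\end{proof}

\section{Prescribing the heat invariants}

\begin{proof}[Proof of Theorem~\ref{flex}]
For $j_0\le k\le J$, Theorem~\ref{main} provides a nonnegative $W_{k,0}\in C_0^\infty(\R^n)$ with $(-1)^ka_k(W_{k,0})<0$. Let $W_{k,1}$ be a large positive multiple of $W_{k,0}$. Then $(-1)^ka_k(W_{k,1})>0$, since the term $\int V^k/k!$ dominates. Put
$$
W_{k,s}=(1-s)W_{k,0}+sW_{k,1},\quad0\le s\le1.
$$
These potentials are nonzero and nonnegative, and their support does not depend on $s$.

(i) Let $K$ be a large integer and let $\sigma=(s_{j_0},\dots,s_J)$ range over the unit cube. For each $k$ take $K^{k(n-k)}$ translates of $K^{2k}W_{k,s_k}(K^kx)$. Choose the translations independently of $\sigma$ and so that all supports are disjoint, and let $V_\sigma$ be the sum of all these functions. By (\ref{scale}),
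$$
a_j(V_\sigma)=\sum_{k=j_0}^JK^{j^2-(j-k)^2}a_j(W_{k,s_k}).
$$
Hence, uniformly in $\sigma$,
$$
K^{-j^2}\left(a_j(V_\sigma)-c_j\right)=a_j(W_{j,s_j})+O(K^{-1}),\quad j_0\le j\le J.
$$
For large $K$, the continuous function $a_j(V_\sigma)-c_j$ has opposite signs on the faces $s_j=0$ and $s_j=1$. By the Poincar\'e--Miranda theorem, these functions have a common zero.

(ii) Choose $s$ so that $W=W_{j,s}$ satisfies $a_j(W)=0$. By (\ref{scale}) and a translation, we may assume that $W$ is supported in the unit ball. For large $\lambda$ we can find $[\lambda^{n-2j+1}]$ disjoint geodesic balls of radius $1/\lambda$ in $X$, since this number is $o(\lambda^n)$. Let $V_\lambda$ equal $\lambda^2W(\lambda x)$ in normal coordinates on each of these balls, and $0$ elsewhere.

After dilation by $\lambda$, the metric on each ball differs from the Euclidean one by $O(\lambda^{-2})$, with all derivatives. The local heat invariants are universal polynomials in the inverse of the metric and in the derivatives of the metric and the potential~\cite{Gi}. So each ball changes the $i$-th heat invariant by
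$$
\lambda^{2i-n}\left(a_i(W)+O(\lambda^{-2})\right).
$$
The total change is $O(\lambda^{2(i-j)+1})=O(\lambda^{-1})$ for $i<j$. It is also $O(\lambda^{-1})$ for $i=j$, because $a_j(W)=0$. Finally,
$$
\|V_\lambda\|^2_{H^{j-2}}\ge c\,\lambda^{n-2j+1}\lambda^{2j-n}=c\lambda,
$$
which tends to infinity.
\end{proof}

\section{Proof of Lemma~\ref{key}}

Throughout this section $\kappa\ge1$, and all estimates are uniform in $\kappa$ and in $0\le\eps\le1$. We write $f=f_0$ and $\psi=\psi_0$, and $f_-$ refers to $U_0$. Let $h$ be the solution for $U_0$ which is asymptotic to $e^{i\kappa t}$ as $t\to-\infty$, so that $h=\overline{f_-}$ on $\R$. Put
$$
I_\eps=\int_{\R}\eta_\eps f_\eps^2\,dt,\qquad Z=\int_{\R}\zeta f^2\,dt.
$$

\medskip\noindent{\em Step 1: expansion in $\eps$.}
The kernel in (\ref{volt}) is bounded by $1/\kappa$. The equation can therefore be solved by iteration for every complex $t$ such that the half-line $t+[0,\infty)$ avoids the poles. This gives the analytic continuation of $\psi_\eps$. In the strip $0\le\Im t\le\beta/2$ we get $\psi_\eps=O(1)$ and $\psi_\eps-\psi=O(\eps)$, and the analogous equation for $h$ gives $e^{-i\kappa t}h=O(1)$. Thus, on the line $\Im t=\beta/2$,
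$$
|f_\eps|+|h|\le Ce^{-\beta\kappa/2},\qquad|f_\eps-f|\le C\eps e^{-\beta\kappa/2}.
$$
Moving the contour of integration to this line, we obtain
\begin{gather}
|I_\eps|+|Z|\le Ce^{-\beta\kappa},\qquad|I_\eps-I_0|\le C\eps e^{-\beta\kappa},\label{b1}\\
\int\zeta f_\eps h\,dt=\int\zeta fh\,dt+O(\eps e^{-\beta\kappa}).\label{b2}
\end{gather}
From (\ref{AB}) we also have $1\le|A_\eps|\le C$ and $A_\eps=A_0+O(\eps)$.

The Wronskian $f_\eps h'-f_\eps'h$ has derivative $\eps\zeta f_\eps h$. It tends to $2i\kappa B_\eps$ at $-\infty$ and to $2i\kappa B_0$ at $+\infty$. Hence
$$
B_\eps=B_0-\frac\eps{2i\kappa}\int\zeta f_\eps h\,dt.
$$
By (\ref{conn}), $h=(f-B_0f_-)/A_0$ on $\R$. Together with (\ref{b2}), this gives
$$
B_\eps=-\frac{\eps Z}{2i\kappa A_0}+O\left(|B_0|+\eps^2e^{-\beta\kappa}\right).
$$
We insert this into $D_\eps=(2\kappa)^{-1}\Im(\overline{B_\eps}I_\eps/A_\eps)$ and use (\ref{b1}). The result is
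\begin{equation}\label{Dexp}
D_\eps=-\frac{\eps\Re(\overline ZI_0)}{4\kappa^2|A_0|^2}+O\left(|B_0|+\eps^2e^{-2\beta\kappa}\right).
\end{equation}

\medskip\noindent{\em Step 2: residues.}
Write (\ref{laurent}) as $U_0=2z^{-2}+\sum_{l\ge2}v_lz^l$. A series $\sum_{k\ge-1}y_kz^k$ solves $-y''+U_0y=\kappa^2y$ if and only if
$$
(k-2)(k+1)y_k=-\kappa^2y_{k-2}+\sum_{l\ge2}v_ly_{k-2-l}\quad\text{for all }k.
$$
The equation for $k=0$ gives $y_0=0$. The equation for $k=2$ then reads $0=0$, so $y_{-1}$ and $y_2$ are free. The series converge, since the singular point is regular, and so every solution is meromorphic at $i\beta$. In particular, $f$ is meromorphic in the strip $0\le\Im t\le1$, with no pole other than $i\beta$, and
\begin{equation}\label{alpha}
f=\alpha z^{-1}+O(z),\qquad f^2=\alpha^2z^{-2}+O(1),\quad z\to0,
\end{equation}
for some $\alpha=\alpha(\kappa)$.

On the line $\Im t=1$ the function $\psi$ still satisfies (\ref{volt}), so $|f|\le Ce^{-\kappa}$ there. For fixed $\kappa$, the function $f$ stays bounded in the strip as $\Re t\to\pm\infty$. Indeed, $f$ and $f'$ are bounded on $\R$, and Gronwall's inequality applies on vertical segments. We may therefore move the integrals defining $B_0$, $Z$ and $I_0$ to the line $\Im t=1$. Each of them equals $2\pi i$ times a residue at $i\beta$, plus $O(e^{-2\kappa})$.

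The integrand $e^{i\kappa t}U_0f$ in (\ref{AB}) is the derivative of the meromorphic function $e^{i\kappa t}(f'-i\kappa f)$, so it has no residue. Hence
\begin{equation}\label{B0}
B_0=O(e^{-2\kappa}).
\end{equation}
By (\ref{alpha}),
\begin{equation}\label{Z}
Z=2\pi i\,\zeta'(i\beta)\,\alpha^2+O(e^{-2\kappa}),\qquad\zeta'(i\beta)=(1+2\beta^2)e^{\beta^2}>0.
\end{equation}
For $I_0$, apply (\ref{third}) to $y=f^2$ with $E=\kappa^2$, multiply by $e^{2t}$, and take residues. Since derivatives have no residue, we get
$$
-8\Res(e^{2t}f^2)=-\Res\left(e^{2t}(8U_0+2U_0'-8\kappa^2)f^2\right).
$$
In other words,
$$
\Res(\eta_0f^2)=(1+\kappa^2)\Res(e^{2t}f^2)=2(1+\kappa^2)e^{2i\beta}\alpha^2,
$$
and therefore
\begin{equation}\label{I0}
I_0=4\pi i(1+\kappa^2)e^{2i\beta}\alpha^2+O(e^{-2\kappa}).
\end{equation}

\medskip\noindent{\em Step 3: the size of $\alpha$.}
The residue of $U_0$ at $i\beta$ vanishes. Hence $Q(t)=\int_0^\infty U_0(t+s)\,ds$ extends meromorphically to the strip, with $Q=2z^{-1}+O(1)$ at the pole. On the lines $\Im t=0$ and $\Im t=1$, equation (\ref{volt}) gives $\psi=1+O(\kappa^{-1})$. Substituting this back into (\ref{volt}) and integrating the oscillating term by parts, we see that
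$$
F=\psi-1+\frac Q{2i\kappa}=O(\kappa^{-2})
$$
on both lines. The only pole of $F$ in the strip is at $i\beta$. It is at most simple, with residue $\alpha e^{\beta\kappa}-i/\kappa$. The residue theorem, applied to $F(t)e^{-(t-i\beta)^2}$, shows that
\begin{equation}\label{size}
\alpha=e^{-\beta\kappa}\left(\frac i\kappa+O(\kappa^{-2})\right).
\end{equation}

We can now conclude. By (\ref{Z}), (\ref{I0}) and (\ref{size}),
$$
\Re(\overline ZI_0)=8\pi^2\zeta'(i\beta)\cos(2\beta)\,(1+\kappa^2)|\alpha|^4+O(e^{-2\kappa}).
$$
Since $\cos2\beta>0$, the main term is at least $c\kappa^{-2}e^{-4\beta\kappa}$ for $\kappa\ge\kappa_0$, if $\kappa_0$ is large enough. Substituting this and (\ref{B0}) into (\ref{Dexp}), and using $|A_0|\le C$, we obtain the inequality of Lemma~\ref{key} for $\kappa\ge\kappa_0$. For $1\le\kappa\le\kappa_0$ it holds after increasing $C$, because $D_\eps$ is bounded there.\hfill$\Box$

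\end{document}
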